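\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\def\Project{\mathcal P}
\def\Linear{\mathcal L}

\title[Projective boundaries in one quasi-isometry class]{All non-empty projective boundaries occur in one quasi-isometry class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The linear and the projective boundary of a finitely generated group record the angles between its infinite cyclic subsemigroups and subgroups. They were proposed as quasi-isometry invariant substitutes for the Gromov boundary.
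\newline
We determine, up to bi-Lipschitz equivalence, which metric spaces are projective boundaries, and we show that all non-empty ones occur within a single quasi-isometry class of groups. In particular, every non-empty Polish space occurs in this class. The same class realises every non-empty linear boundary on which inversion is a Lipschitz map.
\newline
We also solve a problem of Kr\"on, Lehnert and Stein by finding linearly equivalent elements whose growth functions have different order. All our groups are $2$-generated central extensions of torsion groups.
\end{abstract}

\maketitle

\section{Introduction}

The Gromov boundary of a hyperbolic group is useful largely because it only depends on the quasi-isometry class of the group. It is natural to look for a boundary with this property which makes sense for all finitely generated groups. Kr\"on, Lehnert, Seifter and Teufl~\cite{klst} proposed two candidates, the linear and the projective boundary. In the present paper we ask which spaces arise in this way, and what they say about the quasi-isometry class of the group.

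We begin with the definitions. Let $G$ be a group with a finite generating set, word length $|\cdot|$ and word metric $d$. For $g\in G$ of infinite order write $g^\infty=\{g^n:n\in\NN\}$, $g^{-\infty}=(g^{-1})^\infty$ and $g^{\pm\infty}=\{g^n:n\in\ZZ\}$. Given $S\subseteq G$ and $\alpha,c>0$, the \emph{$(\alpha,c)$-cone} around $S$ is
\[
\alpha\cdot S+c:=\{v\in G: d(v,x)\leq \alpha|x|+c\text{ for some }x\in S\}.
\]
For unbounded sets $S$ and $S'$ put
\[
s(S,S'):=\inf\{\alpha: S\subseteq\alpha\cdot S'+c\text{ and }S'\subseteq\alpha\cdot S+c\text{ for some }c\}.
\]
Then $t:=\sqrt s$ is a pseudometric bounded by $1$, and sets at distance $0$ are called \emph{linearly equivalent}. Identifying equivalent sets $g^\infty$ and completing with respect to $t$ gives the \emph{linear boundary} $\Linear G$. The sets $g^{\pm\infty}$ give the \emph{projective boundary} $\Project G$ in the same way. Both spaces are empty exactly if $G$ is a torsion group.

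For nilpotent groups these boundaries are finite disjoint unions of spheres and of projective spaces, respectively~\cite{klst}. Kr\"on, Lehnert and Stein~\cite{kls} studied them beyond the nilpotent case. Among other things they proved that $t(g^\infty,g^{-\infty})\geq\sqrt{1/2}$ always holds, and that $g^\infty$ and $h^\infty$ can be equivalent although $g^{-\infty}$ and $h^{-\infty}$ are not.

Both papers describe the boundaries as quasi-isometry invariants. What is proved in~\cite[Theorem~3.3]{klst} is that a quasi-isometry distorts $t$ by at most a constant factor. Hence the bi-Lipschitz types of $\Linear G$ and $\Project G$ do not depend on the generating set. A quasi-isometry between two different groups, however, need not respect cyclic subgroups. Our main result shows that in this sense invariance fails completely.

\begin{theorem}\label{thm:projective}
There is a $2$-generated group $G$ with the following property. For every non-empty, bounded, complete, separable metric space $(M,\rho)$ there is a $2$-generated group $G_M$, quasi-isometric to $G$, such that $\Project G_M$ is bi-Lipschitz equivalent to $(M,\sqrt\rho)$.
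\end{theorem}

The quasi-isometries are as good as one could expect. They are bi-Lipschitz bijections $\Phi$ such that $d(\Phi(g),\Phi(h))/d(g,h)$ tends to $1$ as $d(g,h)\to\infty$.

By~\cite[Proposition~2.6]{klst}, the function $\rho=\log(1+t^2)$ is a metric on any projective boundary, and $\sqrt\rho$ is bi-Lipschitz equivalent to $t$. So the spaces in Theorem~\ref{thm:projective} exhaust all non-empty projective boundaries of finitely generated groups, and we obtain the following.

\begin{corollary}\label{cor:nothing}
Suppose that a bi-Lipschitz invariant property of $\Project G$ is a quasi-isometry invariant of finitely generated non-torsion groups $G$. Then it holds for all of these groups or for none of them.
\end{corollary}

For instance, cardinality, compactness, connectedness and dimension of $\Project G$ are not invariants. A single point, a Cantor set and the Hilbert space are homeomorphic to the projective boundaries of three quasi-isometric groups.

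\medskip

For the linear boundary we have to take inverses into account. An \emph{antipodal space} is a non-empty, bounded, complete, separable metric space $(M,\rho)$ together with an isometric involution $\iota$ such that $\inf_x\rho(x,\iota x)>0$. We give $M/\iota$ the metric $\bar\rho(x,y)=\min\{\rho(x,y),\rho(x,\iota y)\}$.

\begin{theorem}\label{thm:linear}
There is a $2$-generated group $G$ such that for every antipodal space $(M,\rho,\iota)$ there is a $2$-generated group $H$, quasi-isometric to $G$, for which $\Linear H$ is bi-Lipschitz equivalent to $(M,\sqrt\rho)$ and $\Project H$ is bi-Lipschitz equivalent to $(M/\iota,\sqrt{\bar\rho})$.
\end{theorem}

Conversely, suppose that $g^\infty\mapsto g^{-\infty}$ induces a Lipschitz map $\iota$ of a non-empty linear boundary. The maximum of $\log(1+t^2)$ and its pull-back under $\iota$ makes this boundary an antipodal space, by the bound $\sqrt{1/2}$ quoted above. So, up to constants, that bound is the only restriction on such boundaries.

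If we do not insist on staying in one quasi-isometry class, we can prescribe the distances exactly.

\begin{theorem}\label{thm:isometric}
Let $(M,\rho)$ be a non-empty, complete, separable metric space of diameter at most $1$. There is a group $G$ with a generating set of size two such that $\Project G$ is isometric to $(M,\sqrt\rho)$, and $\Linear G$ is isometric to two copies of this space at distance $1$ from each other.
\end{theorem}

Theorems~\ref{thm:projective}, \ref{thm:linear} and~\ref{thm:isometric} are proved in Section~\ref{sect:metric}.

\medskip

The \emph{growth} of an element $g$ is the function $w_g(n)=|\{p\in\ZZ:|g^p|\leq n\}|$. It is shown in~\cite{kls} that exponential growth is preserved by linear equivalence, and \cite[Problem~1.4]{kls} asks whether elements with equivalent forward orbits can have growth of different order. They can.

\begin{theorem}\label{thm:growth}
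There is a $2$-generated group whose linear boundary has two points, and which contains elements $g_0,g_1,\ldots$ such that all $g_i^\infty$ are linearly equivalent, but $w_{g_{i+1}}(n)/w_{g_i}(Kn)\to\infty$ for all $i$ and all $K\geq1$.
\end{theorem}

The proof is given in Section~\ref{sect:spheres}.

\medskip

Our groups are central extensions of a torsion group by a free abelian group of infinite rank, so only the centre contributes to the boundaries. At each scale the word length on the centre is close to a norm, and this norm changes slowly with the scale. Each basis vector is asymptotically much longer than the next one, so the direction of a central element is decided by its first non-zero coordinate. We then shear the centre along the first basis vector by irrational amounts. This is invisible to quasi-isometries, but it deletes any directions we choose, except for the first.

Several ingredients have a history. Central extensions of infinite torsion groups by free abelian groups go back to Adian~\cite{adian} and to Ashmanov and Olshanskii~\cite{ao}. Our torsion group is a limit of hyperbolic groups as in~\cite{ols}, and central extensions of such limits were used by Olshanskii, Osin and Sapir~\cite{oos} to control asymptotic cones. Length functions on subgroups can be prescribed up to constants, see~\cite{os}, but there the elements outside the subgroup contribute further boundary points. That a bounded, or weakly bounded, change of a central extension preserves the quasi-isometry type is due to Gersten~\cite{gersten} and to Neumann and Reeves~\cite{nr}; see also~\cite{fs}. Vankov~\cite{vankov} used this to produce uncountably many quasi-isometric torsion-free groups. Finally, that a lattice can miss a distinguished subspace for arithmetic reasons is familiar from Conner's polycyclic examples~\cite{conner}.

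There are two cases which we have not been able to settle. We do not classify the linear boundaries on which inversion is not Lipschitz, or not well defined. And our method cannot delete the last direction, so the following question remains.

\begin{problem}
Is emptiness of the boundary a quasi-isometry invariant? That is, can a finitely generated torsion group be quasi-isometric to a group with an element of infinite order?
\end{problem}

\medskip

We close this introduction with some notation. We let $\NN$ contain $0$ and write $\RR_+=[0,\infty)$. The free group on $a,b$ is denoted by $F$, and the number of letters of a word $w$ by $|w|$. Quotients of $F$ carry the word metric given by $a$ and $b$. If $R$ is a normal subgroup of $F$, a homomorphism from $R$ to an abelian group is \emph{invariant} if it vanishes on $[F,R]$. Two elements of infinite order are \emph{commensurable} if they have conjugate non-trivial powers.

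Basic facts on hyperbolic groups are used freely. The deeper results we need, on small cancellation and Dehn filling, are stated in Section~\ref{sect:powers}.

\section{Subsets of spheres and growth}\label{sect:spheres}

In this section we state the lemma that supplies our groups, and we compute their boundaries.

Let $V$ be the real vector space with basis $e_0,e_1,\ldots$, and let $V_m$ be the span of $e_0,\ldots,e_m$. A family of norms $\|\cdot\|_r$, $r\geq1$, on $V$ is \emph{shrinking} if for all $m\geq 1$ and $x\in V_m$ the function $r\mapsto\|x\|_r$ is continuous, is non-increasing on $[m,\infty)$, and tends to $0$.

\begin{lemma}\label{lem:groups}
For every shrinking family of norms there are numbers $r(n)\to\infty$ and a group $A\leq V$ of integer vectors, which contains $e_0$ and spans $V$, such that the following holds. For each homomorphism $\theta:A\to\RR/\ZZ$ with $\theta(e_0)=0$ there is a quotient $G_\theta$ of $F$ with these properties.
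\begin{enumerate}[(a)]
\item The group $G_\theta$ is a central extension of a torsion group by
\[
A_\theta:=\{x+\sigma e_0: x\in A,\ \sigma\in\RR,\ \sigma+\ZZ=\theta(x)\}.
\]
\item For all $m$ and $K$, the word length of $G_\theta$ satisfies
\[
|x|=\|x\|_{r(n)}+o(n)\qquad(n\to\infty),
\]
uniformly for those $x\in A_\theta\cap V_m$ with $\min\{|x|,\|x\|_{r(n)}\}\leq Kn$.
\item There is a bi-Lipschitz bijection $\Phi:G_0\to G_\theta$ such that the ratio $d(\Phi(g),\Phi(h))/d(g,h)$ tends to $1$ as $d(g,h)\to\infty$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:groups} will be proved in Section~\ref{sect:central}. Let us first see what it gives.

For unit vectors $\xi,\zeta$ of a real Banach space $B$ set
\begin{align*}
\angle(\xi,\zeta)&:=\max\{\dist(\xi,\RR_+\zeta),\dist(\zeta,\RR_+\xi)\},\\
\angle_\pm(\xi,\zeta)&:=\max\{\dist(\xi,\RR\zeta),\dist(\zeta,\RR\xi)\}.
\end{align*}
These functions are continuous. Since $|1-\lambda|\leq\|\xi-\lambda\zeta\|$ for $\lambda\geq0$, we have
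\begin{equation}\label{eq:angle}
\tfrac12\|\xi-\zeta\|\leq\dist(\xi,\RR_+\zeta)\leq\|\xi-\zeta\|.
\end{equation}
So $\angle(\xi,\zeta)$ and $\angle_\pm(\xi,\zeta)$ agree up to a factor $2$ with $\|\xi-\zeta\|$ and $\min\|\xi\pm\zeta\|$, respectively.

\begin{theorem}\label{thm:banach}
Let $\xi_0,\xi_1,\ldots$ be unit vectors of a real Banach space $B$. For $I\subseteq\NN$ with $0\in I$, let $\Sigma_I$ be the closure of $\{\pm\xi_i:i\in I\}$. There are pairwise quasi-isometric quotients $G_I$ of $F$ such that $\Linear G_I$ is isometric to $(\Sigma_I,\sqrt\angle)$ and $\Project G_I$ is isometric to $(\Sigma_I/\pm,\sqrt{\angle_\pm})$.
\end{theorem}

\begin{proof}
Give $B\oplus\ell^1$ the sum norm, and for $x=\sum x_ie_i\in V$ define
\[
T_rx:=e^{-r^2}\Big(\sum_i x_ir^{-i}\xi_i,\ (x_ir^{-i-1})_{i\in\NN}\Big),\qquad\|x\|_r:=\|T_rx\|.
\]
For $x\in V_m$, the function $r\mapsto e^{r^2}\|x\|_r$ is locally Lipschitz. Almost everywhere its derivative is at most $\sum_i i|x_i|r^{-i-1}\leq me^{r^2}\|x\|_r$. Hence $\|x\|_r$ is non-increasing for $2r\geq m$, and the family is shrinking.

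For $x\neq0$ let $i$ be the least index with $x_i\neq0$, and put $\xi(x):=\sgn(x_i)\xi_i$. Then
\begin{equation}\label{eq:direction}
T_rx/\|x\|_r\to(\xi(x),0)\qquad(r\to\infty).
\end{equation}

Apply Lemma~\ref{lem:groups} to this family. Choose real numbers $\theta_1,\theta_2,\ldots$ which, together with $1$, are linearly independent over $\QQ$. Given $I$, let $\theta(x):=\sum_{i\notin I}\theta_ix_i+\ZZ$ and $G_I:=G_\theta$. By Lemma~\ref{lem:groups}(c) these groups are quasi-isometric. We claim that
\begin{equation}\label{eq:directions}
\{\xi(y):y\in A_\theta\setminus\{0\}\}=\{\pm\xi_i:i\in I\}.
\end{equation}
Indeed, let $y=x+\sigma e_0\in A_\theta\setminus\{0\}$ with $x\in A$ and $\sigma+\ZZ=\theta(x)$. If $y_0\neq0$, then $\xi(y)=\pm\xi_0$. Otherwise $\sigma=-x_0$ is an integer, so $\theta(x)=0$, and hence $y_i=x_i=0$ for all $i\notin I$. Conversely, $A$ contains a non-zero multiple of each $e_i$, and for $i\in I$ this multiple lies in $A_\theta$. This proves~\eqref{eq:directions}.

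Every $g\in G_I$ of infinite order has a positive power $x\in A_\theta\setminus\{0\}$. The sets $g^\infty$ and $x^\infty$ are at finite Hausdorff distance, and so are $g^{\pm\infty}$ and $x^{\pm\infty}$. By~\eqref{eq:angle} and~\eqref{eq:directions} it therefore suffices to prove that for all $x,y\in A_\theta\setminus\{0\}$,
\begin{equation}\label{eq:s}
s(x^\infty,y^\infty)=\angle(\xi(x),\xi(y))\quad\text{and}\quad s(x^{\pm\infty},y^{\pm\infty})=\angle_\pm(\xi(x),\xi(y)).
\end{equation}

We write $A_\theta$ additively. Let $p\to\infty$, and put $n:=|px|$ and $r:=r(n)$. Let $q=q(p)$ be integers such that $|qy|=O(n)$ or $\|qy\|_r=O(n)$, and put $\lambda:=\sgn(q)|qy|/n$. By Lemma~\ref{lem:groups}(b) and~\eqref{eq:direction},
\[
T_r(px)=n(\xi(x),0)+o(n)\quad\text{and}\quad T_r(qy)=\lambda n(\xi(y),0)+o(n).
\]
Applying Lemma~\ref{lem:groups}(b) to $px-qy$, we obtain
\begin{equation}\label{eq:distance}
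d(px,qy)=n\|\xi(x)-\lambda\xi(y)\|+o(n).
\end{equation}
As $\|y\|_r\to0$, we can choose $q$ so that $\lambda$ tends to any given real number. Let
\[
\alpha_0:=\inf_{\lambda>0}\frac{\|\xi(x)-\lambda\xi(y)\|}{\lambda}=\dist(\xi(y),\RR_+\xi(x))\leq1.
\]

If $\alpha>\alpha_0$, then by~\eqref{eq:distance} there is, for every large $p$, some $q>0$ with $d(px,qy)\leq\alpha|qy|$. So $x^\infty\subseteq\alpha\cdot y^\infty+c$ for some $c$.

Conversely, suppose that this inclusion holds for some $\alpha<1$. Choose $q\geq0$ with $d(px,qy)\leq\alpha|qy|+c$. The triangle inequality gives
\[
\frac{n-c}{1+\alpha}\leq|qy|\leq\frac{n+c}{1-\alpha}.
\]
So along a subsequence $\lambda$ has a positive finite limit, and~\eqref{eq:distance} yields $\alpha\geq\alpha_0$.

Exchanging $x$ and $y$, we get the first equality in~\eqref{eq:s}. The second one follows in the same way if $q$ and $\lambda$ are allowed to be negative, since negative values of $p$ are covered by the symmetry $(p,q)\mapsto(-p,-q)$.
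\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Take $B=\RR$ and $\xi_i=1$ for all $i$, and consider the group $G_\NN$ from the previous proof. Its linear boundary has two points. Let $g_i\in A$ be a positive multiple of $e_i$. By~\eqref{eq:s}, all $g_i^\infty$ are linearly equivalent. By Lemma~\ref{lem:groups}(b), for every fixed $K\geq 1$,
\[
w_{g_i}(Kn)=(2K+o(1))\,\frac{n}{\|g_i\|_{r(n)}}.
\]
The ratio $\|g_i\|_r/\|g_{i+1}\|_r$ is a constant multiple of $r$, and $r(n)\to\infty$. The statement follows.
\end{proof}

\section{Metric spaces as boundaries}\label{sect:metric}

We now deduce the remaining theorems of the introduction from Theorem~\ref{thm:banach}. We start with the easiest one.

\begin{proof}[Proof of Theorem~\ref{thm:isometric}]
For $x\in M$ consider the unit vector $f_x:=1-\rho(x,\cdot)$ of $\ell^\infty(M)$. Clearly $\|f_x-f_y\|=\rho(x,y)$. Moreover $\|f_x-\lambda f_y\|\geq\rho(x,y)$ for all real $\lambda$, as one sees by evaluating at $x$ if $\lambda\leq1$, and at $y$ if $\lambda\geq1$. Hence
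\[
\angle(f_x,f_y)=\angle_\pm(f_x,f_y)=\rho(x,y).
\]
Since the functions $f_x$ are non-negative, $\angle(f_x,-f_y)=1$. Now apply Theorem~\ref{thm:banach} with $I=\NN$ to a dense sequence in the closed set $\{f_x:x\in M\}$.
\end{proof}

In order to stay in one quasi-isometry class, we need one sequence $(\xi_i)$ which serves for all spaces. Let $B=C[0,1]$, fix a countable dense set $D\subseteq B\setminus\{0\}$, and let $\xi_0,\xi_1,\ldots$ be the normalised elements of $D$.

\begin{lemma}\label{lem:universal}
Let $\Sigma=-\Sigma$ be a non-empty closed subset of the unit sphere of $B$. Then there are a set $I\subseteq\NN$ with $0\in I$ and an odd bi-Lipschitz bijection $\Sigma\to\Sigma_I$.
\end{lemma}

\begin{proof}
Choose a finite or infinite sequence $\zeta_0,\zeta_1,\ldots$ of pairwise non-proportional points of $\Sigma$ such that the points $\pm\zeta_k$ are dense in $\Sigma$. Take a continuous functional $\psi$ with $\psi(\zeta_0)=1$ and $\psi(\xi_0)\neq0$. Then $Ly:=y+\psi(y)(\xi_0-\zeta_0)$ defines an automorphism of $B$ with $L\zeta_0=\xi_0$. Put $p_k:=L\zeta_k$, and for $k\geq1$ put
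\[
C_k:=-\RR_+p_k\cup\bigcup_{l<k}\RR p_l,\qquad\chi_k(y):=\dist(y,C_k)-\dist(-y,C_k).
\]
The function $\chi_k$ is odd, positively homogeneous and $2$-Lipschitz. It vanishes at $p_l$ for $l<k$, but not at $p_k$. So we can successively choose $y_k\in B$ with $\|y_k\|\leq2^{-k-2}$ such that the map
\[
\Theta(y):=y+\sum_{k\geq1}\chi_k(y)y_k
\]
sends each $p_k$ with $k\geq1$ into $D$. Note that $\Theta(p_0)=\xi_0$.

The map $\Theta-\mathrm{id}$ is $\frac12$-Lipschitz. Hence $\Xi:=\Theta\circ L$ is bi-Lipschitz, odd and positively homogeneous. It follows that $\dist(\Xi\xi,\RR_+\Xi\zeta)$ and $\dist(\xi,\RR_+\zeta)$ agree up to a constant factor. By~\eqref{eq:angle}, the map $\xi\mapsto\Xi\xi/\|\Xi\xi\|$ is bi-Lipschitz on the unit sphere. Let $I$ be the set of all $i$ such that $\xi_i$ is the image of some $\zeta_k$. As $\Sigma$ is complete, its image is $\Sigma_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
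Let $G_I$ be the groups given by Theorem~\ref{thm:banach} for the sequence fixed above, and let $G:=G_{\{0\}}$.

Let $(M,\rho,\iota)$ be an antipodal space, and let $\delta:=\inf_x\rho(x,\iota x)$. Since $M$ is bounded, we may replace $\rho$ by $\min\{1,\rho/\delta\}$. Then $\rho\leq1$, and $\rho(x,\iota x)=1$ for all $x$. The functions $f_x:=\rho(\iota x,\cdot)-\rho(x,\cdot)$ are unit vectors of $\ell^\infty(M)$ with $f_{\iota x}=-f_x$. Furthermore,
\[
\rho(x,y)\leq\|f_x-f_y\|\leq2\rho(x,y),
\]
where the first inequality comes from evaluating at $x$. The closed span of the $f_x$ is separable, so it embeds isometrically in $C[0,1]$ by the Banach--Mazur theorem. Apply Lemma~\ref{lem:universal} to the image of $\{f_x:x\in M\}$, and let $H:=G_I$. Theorem~\ref{thm:banach} and~\eqref{eq:angle} show that $H$ is as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
Rescale $\rho$ so that $M$ has diameter at most $1$. Apply Theorem~\ref{thm:linear} to two copies of $M$ at distance $1$ from each other, with the involution that exchanges them.
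\end{proof}

\section{Central extensions with prescribed lengths}\label{sect:central}

The aim of this section is to prove Lemma~\ref{lem:groups}. We need a torsion group in which we know, almost exactly, how often each relator can be used by a word of given length. It is provided by the next lemma, whose proof takes up Sections~\ref{sect:powers} and~\ref{sect:torsion}.

\begin{lemma}\label{lem:torsion}
Let $J_1,J_2,\ldots$ be consecutive finite intervals which partition $\{1,2,\ldots\}$, each with at least two elements, and let $J_0=\emptyset$. There are a normal subgroup $R$ of $F$ and words $u_1,u_2,\ldots\in R$, of lengths $\ell_1<\ell_2<\ldots$, such that $F/R$ is a torsion group and $R/[F,R]$ is free abelian with basis $(u_j)$. Writing $\nu_j:R\to\ZZ$ for the coordinates in this basis, the following holds.
\begin{enumerate}[(a)]
\item If $j\in J_k$, $w\in R$ and $2|w|<\ell_{j+1}$, then $\nu_i(w)=0$ for all $i>j$, and
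\[
\sum_{i\in J_{k-1}\cup J_k}\ell_i|\nu_i(w)|\leq(1+2^{-k})|w|,\qquad
\sum_{i\in J_1\cup\ldots\cup J_{k-2}}\ell_i|\nu_i(w)|\leq2^k|w|.
\]
\item For all $\sigma_1,\sigma_2,\ldots\in[0,1)$ there is an invariant homomorphism $\beta:R\to\RR$ with $\beta(u_1)=\sigma_1$, with $\beta(u_j)\in\sigma_j+\ZZ$ for all $j$, and with $|\beta(w)|\leq|w|$ for all $w\in R$.
\end{enumerate}
Moreover, each $\ell_j$ can be made larger than any prescribed function of $j$ and $\ell_1,\ldots,\ell_{j-1}$.
\end{lemma}

We first construct the group $G_0$ of Lemma~\ref{lem:groups}, and then twist it.

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
\emph{Step 1: Approximating the unit balls.}
For each integer $m\geq1$, subdivide $[m,m+1]$ so finely that the norms belonging to adjacent subdivision points differ on $V_m$ by a factor of at most $1+1/m$. This is possible by continuity and compactness. For each subdivision point $r\in[m,m+1)$, choose a finite list of rational vectors in the unit ball of $(V_m,\|\cdot\|_r)$ whose symmetric convex hull contains $(1+1/m)^{-1}$ times this ball.

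Arrange the lists, in order of increasing $r$, into one sequence $v_2,v_3,\ldots$, and let $r_j$ be the subdivision point to which $v_j$ belongs. Put $v_1:=e_0$. As the family of norms is shrinking,
\begin{equation}\label{eq:inside}
\|v_i\|_{r_j}\leq1\qquad\text{for }2\leq i\leq j.
\end{equation}
The list two places before the one containing $v_{j+1}$ only has indices below $j$. So, for fixed $m$ and $j\to\infty$, every $x\in V_m$ can be written as
\begin{equation}\label{eq:hull}
x=\sum_{1<i<j}a_iv_i\quad\text{with}\quad\sum_{1<i<j}|a_i|\leq(1+o(1))\|x\|_{r_{j+1}},
\end{equation}
where the term $o(1)$ does not depend on $x$.

Next we choose the intervals $J_k$. Once $J_1,\ldots,J_{k-2}$ are fixed, we make $J_{k-1}$ so long that
\begin{equation}\label{eq:old}
\|v_i\|_{r_j}\leq4^{-k}\qquad\text{for }i\in J_1\cup\ldots\cup J_{k-2}\text{ and all }j>\max J_{k-1}.
\end{equation}

\emph{Step 2: The group $G_0$.}
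We apply Lemma~\ref{lem:torsion}, with the following requirements on the lengths. Put $z_1:=e_0$. For $j\geq2$, let $q_j$ be a common denominator of the coordinates of $v_j$, let $L_j$ be the least multiple of $q_j$ with $L_j\geq\ell_j$, and put $z_j:=L_jv_j$. These are integer vectors.

Let $A^{(j)}$ be the group generated by the $z_i$ with $i<j$. Only finitely many of its elements have the form $\sum_{i<j}\alpha_iz_i$ with real $|\alpha_i|\leq1$. So there is a number $C_j$, depending only on $\ell_1,\ldots,\ell_{j-1}$, such that each of them equals $\sum_{i<j}p_iz_i$ for some integers $p_i$ with $\sum|p_i|\ell_i\leq C_j$. We require that
\begin{equation}\label{eq:lacunary}
\ell_j\geq j\cdot\max\{q_j,C_j,\ell_{j-1}\}\qquad\text{for }j\geq2.
\end{equation}
In particular $L_j\leq(1+1/j)\ell_j$.

Let $\varphi:R\to V$ be the invariant homomorphism with $\varphi(u_j)=z_j$, and put
\[
G_0:=F/\ker\varphi,\qquad A:=\varphi(R).
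\]
We identify $A$ with the central subgroup $R/\ker\varphi$ of $G_0$. It contains $e_0$ and spans $V$, and the quotient $G_0/A=F/R$ is a torsion group. For $\ell_j\leq n<\ell_{j+1}$ define $r(n):=r_{j+1}$.

\emph{Step 3: Word lengths in $G_0$.}
Fix $m$ and $K$. Let $n$ be large, let $\ell_j\leq n<\ell_{j+1}$, and let $r=r(n)$.

Suppose that $x\in A$ and $|x|\leq Kn$, and let $w\in R$ be a shortest word representing $x$. By~\eqref{eq:lacunary} we have $2|w|<\ell_{j+2}$. So Lemma~\ref{lem:torsion}(a) applies to the index $j+1$, which lies in $J_k$, say. Together with~\eqref{eq:inside} and~\eqref{eq:old} it gives
\begin{align}
\|x\|_r&\leq\sum_{i\leq j+1}|\nu_i(w)|\,\|z_i\|_r\notag\\
&\leq\Big(\big(1+\tfrac1{k-1}\big)(1+2^{-k})+2\cdot4^{-k}\cdot2^k\Big)|w|=(1+o(1))|x|.\label{eq:lower}
\end{align}

For the opposite inequality, note that $A\cap V_m$ is finitely generated, and hence contained in $A^{(j)}$ if $n$ is large. Write $x\in A\cap V_m$ as in~\eqref{eq:hull}, and let $p_i$ be $a_i/L_i$ rounded towards zero. Then $x-\sum p_iz_i$ is one of the finitely many elements considered in Step~2. Since $|z_i|\leq\ell_i$ for all $i$, we obtain
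\begin{equation}\label{eq:upper}
|x|\leq\sum_{1<i<j}|p_i|\ell_i+C_j\leq(1+o(1))\|x\|_r+\frac nj.
\end{equation}
In particular, $\|x\|_r\leq Kn$ implies $|x|\leq(K+1)n$ for large $n$. So~\eqref{eq:lower} and~\eqref{eq:upper} prove~(b) for $G_0$.

Taking $n=|pe_0|$ in~(b), and recalling that $\|e_0\|_{r(n)}\to0$, we see that in $G_0$
\begin{equation}\label{eq:distorted}
|pe_0|=o(|p|)\qquad(|p|\to\infty).
\end{equation}

\emph{Step 4: The groups $G_\theta$.}
Let $\theta\neq0$ be given. By Lemma~\ref{lem:torsion}(b) there is an invariant homomorphism $\beta:R\to\RR$ with $\beta(u_1)=0$ such that
\[
\beta(v)+\ZZ=\theta(\varphi(v))\quad\text{and}\quad|\beta(v)|\leq|v|\qquad\text{for all }v\in R.
\]
Put $\varphi_\theta(v):=\varphi(v)+\beta(v)e_0$ and $G_\theta:=F/\ker\varphi_\theta$. The word $u:=u_1$ represents the central element $e_0$ in both $G_0$ and $G_\theta$. Hence $\varphi_\theta(R)=A_\theta$, and (a) holds.

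For $w\in F$ define
\[
f(w):=\inf_{v\in R}\big(\beta(v)+|v^{-1}w|\big),
\]
where lengths are those of reduced words. The infimum is at least $-|w|$, and $f(1)=0$. For $v\in R$ and $w,y\in F$ we have
\[
f(vw)=\beta(v)+f(w)\quad\text{and}\quad|f(wy)-f(w)|\leq|y|.
\]
Since $\beta$ is invariant and $\beta(u)=0$, it follows that $f(wu^p)=f(w)$ for all $p\in\ZZ$. Therefore
\[
\Phi(w):=wu^{-\lfloor f(w)\rfloor}\quad\text{and}\quad\Psi(w):=wu^{\lfloor f(w)\rfloor}
\]
are mutually inverse maps of $F$.

If $\varphi(v)=0$, then $\beta(v)$ is an integer and $v=u^{\beta(v)}$ in $G_\theta$. So $\Phi(vw)=\Phi(w)$ in $G_\theta$. If $\varphi_\theta(v)=0$, then $\varphi(v)=-\beta(v)e_0$. So $\beta(v)$ is again an integer, $v=u^{-\beta(v)}$ in $G_0$, and $\Psi(vw)=\Psi(w)$ in $G_0$. Thus $\Phi$ induces a bijection $G_0\to G_\theta$ with inverse $\Psi$.

In $G_\theta$ we have $\Phi(w)^{-1}\Phi(wy)=yu^p$ for some $p$ with $|p|\leq|y|$, and the same holds for $\Psi$ in $G_0$. So both maps are $(1+\ell_1)$-Lipschitz. As $\Phi(u^p)=u^p$, the estimate~\eqref{eq:distorted} holds in $G_\theta$ as well. Hence the factor $u^p$ only contributes $o(|y|)$ to the length, in either group. This proves~(c).

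Finally, $\Phi$ maps $A$ onto $A_\theta$, and for $x=\varphi(v)$ we have
\[
\Phi(x)=x+\big(\beta(v)-\lfloor\beta(v)\rfloor\big)e_0.
\]
So $\|\Phi(x)-x\|_r\leq\|e_0\|_r$. Hence (b) for $G_\theta$ follows from (c) and from (b) for $G_0$.
\end{proof}

\section{Quotients by large powers}\label{sect:powers}

The torsion group of Lemma~\ref{lem:torsion} will be a limit of hyperbolic groups. In this section we study a single step of its construction.

\begin{definition}
Consider a finite presentation $\langle a,b\mid h_j^{N_j},\ j\in J\rangle$ of a group $Q=F/R$, where all $N_j\geq2$. Let $X$ be obtained from the Cayley graph of $Q$ by attaching, for each $j$ and each coset $g\langle h_j\rangle$, one disc along the closed path that starts at $g$ and is labelled $h_j^{N_j}$. The presentation is \emph{good} if $Q$ is hyperbolic, each $h_j$ has order $N_j$ in $Q$, and $X$ is contractible.
\end{definition}

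The presentation of $F$ without relators is good.

\begin{lemma}\label{lem:good}
For a good presentation the following holds.
\begin{enumerate}[(a)]
\item The group $R/[F,R]$ is free abelian with basis $(h_j^{N_j})_{j\in J}$.
\item The centraliser of $h_j$ in $Q$ is $\langle h_j\rangle$.
\item If all $N_j$ are odd, then every infinite virtually cyclic subgroup of $Q$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
The first homology of the Cayley graph is $R/[R,R]$. As $X$ is contractible, this module is isomorphic to the module $\bigoplus_j\ZZ[Q/\langle h_j\rangle]$ of $2$-chains. Taking coinvariants gives~(a).

The group $Q$ acts on $X$, freely outside the centres of the discs. By Smith theory~\cite[VII.10]{brown}, the fixed set of an element of prime order $p$ is acyclic modulo $p$. So it is the centre of a single disc. Hence the element and its centraliser lie in the stabiliser of this disc, which is a conjugate of some $\langle h_j\rangle$. Applying this to a power of $h_j$, we get~(b).

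It also follows that non-trivial elements of finite order have finite centralisers, and that there are no involutions if all $N_j$ are odd. An infinite virtually cyclic group has a finite normal subgroup whose quotient is infinite cyclic or infinite dihedral. The elements of this subgroup have infinite centralisers, so it is trivial. This proves~(c).
\end{proof}

A finite family $(h_j)_{j\in K}$ of cyclically reduced words is \emph{admissible} in a hyperbolic quotient $Q$ of $F$ if the $h_j$ have infinite order in $Q$, are pairwise non-commensurable, and each of them generates a maximal virtually cyclic subgroup. We use two known results.

\medskip

\emph{Dehn filling.} If $(h_j)_{j\in K}$ is admissible, then $Q$ is hyperbolic relative to the subgroups $\langle h_j\rangle$, see~\cite[Theorem~7.11]{bowditch}. Let $N$ be the normal closure of the powers $h_j^{N_j}$, where all $N_j$ are sufficiently large. Then $Q/N$ is hyperbolic, and $h_j$ has order $N_j$ in $Q/N$, see~\cite[Theorem~1.1, Corollary~1.2]{osin07}. Moreover, by Sun's Cohen--Lyndon theorem~\cite[Theorem~5.1]{sun}, there are left transversals $T_j$ of $\langle h_j\rangle N$ in $Q$ such that
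\begin{equation}\label{eq:cl}
N\text{ is free with basis }\{gh_j^{N_j}g^{-1}:j\in K,\ g\in T_j\}.
\end{equation}

\medskip

\emph{Greendlinger's lemma.} A word is \emph{$(\lambda,c)$-quasi-geodesic} if each of its subwords $v$ represents an element of $Q$ of length at least $\lambda|v|-c$. Let $\mathcal W$ be a set of words closed under inversion and cyclic shifts. It satisfies $C(\varepsilon,\mu,\lambda,c,\rho)$ if its members are $(\lambda,c)$-quasi-geodesic and of length at least $\rho$, and if the following holds. Whenever $W,W'\in\mathcal W$ have prefixes $U,U'$ with $U'=YUZ$ in $Q$, where $|Y|,|Z|\leq\varepsilon$ and $YWY^{-1}\neq W'$ in $Q$, then $\max\{|U|,|U'|\}<\mu|W|$.

Let $Q$ be hyperbolic, $0<\lambda\leq1$ and $c\geq0$, and let $\mu>0$ be sufficiently small. By~\cite[Lemma~6.6]{ols}, see also~\cite[Lemma~4.4]{osin10}, there are $\varepsilon$ and $\rho$ with the following property. Suppose that $\mathcal W$ satisfies $C(\varepsilon,\mu,\lambda,c,\rho)$, and that $w$ is a $(\lambda,c)$-quasi-geodesic word which represents a non-trivial element of the normal closure of $\mathcal W$ in $Q$. Then there are a subword $v$ of a cyclic shift of $w$, a word $W=UU'\in\mathcal W$, and words $Y,Z$ such that
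\begin{equation}\label{eq:green}
v=YUZ\text{ in }Q,\qquad|Y|,|Z|\leq\varepsilon,\qquad|U'|<23\mu|W|.
\end{equation}

\medskip

The important point in the next lemma is that the constant in~(b) is close to $1$.

\begin{lemma}\label{lem:filling}
Let $Q=F/R$ be given by a good presentation with odd exponents, let $(h_j)_{j\in K}$ be admissible in $Q$, and let $\delta>0$. There is a number $M$ with the following property. Let $K'\subseteq K$ and $N_j\geq M$ for $j\in K'$, and let $Q'=F/R'$ be obtained by adding the relators $h_j^{N_j}$, $j\in K'$.
\begin{enumerate}[(a)]
\item The new presentation is good.
\item Every $w\in R'$ is, in $F$, a product of conjugates of words of total length at most $(1+\delta)|w|$, each of which lies in $R$ or is congruent modulo $R$ to some $h_j^{\pm N_j}$ with $j\in K'$.
\item If the $N_j$ are odd, then $(h_j)_{j\in K\setminus K'}$ is admissible in $Q'$.
\end{enumerate}
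\end{lemma}

\begin{proof}
As $K$ has only finitely many subsets, it is enough to prove (a) and (b) for a fixed $K'$ and all sufficiently large exponents.

(a) Let $N=R'/R$. By Dehn filling, $Q'$ is hyperbolic and the new elements $h_j$ have the right orders. The old ones keep their orders, because $N$ is torsion-free. For the same reason $N$ acts freely on $X$. So $N\backslash X$ is aspherical, and by~\eqref{eq:cl} it is homotopy equivalent to a wedge of circles, one for each basis element. The complex of the new presentation arises from $N\backslash X$ by attaching one disc along a loop freely homotopic to each basis element. Hence it is contractible.

(b) Choose $\eta\in(0,1)$ with $1+\eta\leq(1+\delta)(1-\eta)$. Choose $\lambda\leq\eta$ and $c$ such that all powers of the $h_j$ are $(\lambda,c)$-quasi-geodesic. Take a sufficiently small $\mu\leq\eta\lambda/92$, and let $\varepsilon$ and $\rho$ be given by Greendlinger's lemma. Let $\mathcal W$ consist of the cyclic shifts of the words $h_j^{\pm N_j}$, $j\in K'$.

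We check that $\mathcal W$ satisfies $C(\varepsilon,\mu,\lambda,c,\rho)$ if the exponents are large. Let $W$ and $W'$ be powers of cyclic shifts $h$ of $h_i^{\pm1}$ and $h'$ of $h_j^{\pm1}$. Suppose that their prefixes satisfy $U'=YUZ$ in $Q$, with $|Y|,|Z|\leq\varepsilon$. Quasi-geodesic quadrangles are thin, so each vertex $Yh^p$ of the path labelled $YU$ is within bounded distance of some $h'^q$ with $q\geq0$. The bound does not depend on the exponents. If $U$ or $U'$ is longer than a constant independent of the exponents, the pigeon-hole principle gives $p,q>0$ with $Yh^pY^{-1}=h'^q$ in $Q$. By admissibility $i=j$, and $YhY^{-1}$ and $h'$ generate the same infinite cyclic group. So they are equal, and $YWY^{-1}=W'$. Thus in all other cases $|U|$ and $|U'|$ are bounded, as required.

Now let $w\in R'$ be a non-empty word. We claim that there are a cyclic shift $vw_1$ of $w$ and a word $v'$ with $|v'|<\eta|v|$ such that $vv'^{-1}$ is conjugate in $F$ to a word $u$ which has one of the forms allowed in~(b) and satisfies $|u|\leq(1+\eta)|v|$.

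If $w$ is not $(\eta,0)$-quasi-geodesic, then some subword $v$ is equal in $Q$ to a word $v'$ with $|v'|<\eta|v|$. In this case we take $u:=vv'^{-1}\in R$.

Otherwise $w\notin R$, and we obtain $v$, $W=UU'$, $Y$ and $Z$ as in~\eqref{eq:green}. In $F$ we have $W=P^{-1}h_j^{\pm N_j}P$ with $|P|\leq|h_j|$. If the exponents are large, then
\[
|v|\geq\lambda|U|-c-2\varepsilon\geq\lambda|W|/2,
\]
and hence $|U'|<\eta|v|/2$ and $2\varepsilon+2|h_j|\leq\eta|v|/2$. So the words
\[
v':=YU'^{-1}Z\quad\text{and}\quad u:=PY^{-1}vZ^{-1}U'P^{-1}
\]
satisfy the bounds on their lengths, and $u=h_j^{\pm N_j}$ in $Q$. This proves the claim.

The word $w$ is conjugate to the product of $vv'^{-1}$ and $v'w_1$. The second factor lies in $R'$ and has length less than $|w|-(1-\eta)|v|$. By induction on $|w|$, we get a decomposition of total length at most
\[
(1+\eta)|v|+(1+\delta)\big(|w|-(1-\eta)|v|\big)\leq(1+\delta)|w|.
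\]

(c) Choose any exponents $N_j\geq M$ for $j\in K\setminus K'$, and let $Q''=F/R''$ be obtained by adding these relators as well. By~(a), Lemma~\ref{lem:good} applies to both $Q'$ and $Q''$.

Let $i,j\in K\setminus K'$. Suppose that $gh_i^pg^{-1}=h_j^q$ in $Q'$, where $p\neq0$, and $i\neq j$ or $q=0$. Then the word $gh_i^{pN_iN_j}g^{-1}h_j^{-qN_iN_j}$ lies in $R'$. But in $R''/[F,R'']$ its coordinate at $h_i^{N_i}$ is $pN_j\neq0$, whereas this coordinate vanishes on $R'$. So the $h_j$ have infinite order and are pairwise non-commensurable in $Q'$.

By Lemma~\ref{lem:good}(c), the maximal virtually cyclic subgroup of $Q'$ containing $h_j$ has a generator $g$ with $h_j=g^p$ for some $p\geq1$. Choose $N_j$ to be a multiple of $p$. By Lemma~\ref{lem:good}(b), the image of $g$ in $Q''$ lies in $\langle h_j\rangle$. So a $p$th power generates this cyclic group of order $N_j$, which forces $p=1$.
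\end{proof}

\section{The proof of Lemma~\ref{lem:torsion}}\label{sect:torsion}

It remains to construct the torsion group. The relators belonging to $J_k$ are imposed in step $k$, but the words whose powers they are get chosen one step earlier. This overlap is what gives the sharp estimate for two consecutive intervals in Lemma~\ref{lem:torsion}(a).

\begin{proof}[Proof of Lemma~\ref{lem:torsion}]
\emph{The construction.} Enumerate the elements of $F$ as $g_1,g_2,\ldots$, and put $\delta_k:=2^{-k-5}$. Let $R_{-1}=R_0$ be trivial. We shall write $Q_k=F/R_k$. Choose a family $(h_j)_{j\in J_1}$ which is admissible in $Q_0=F$.

At the beginning of step $k\geq1$, we have a good presentation of $Q_{k-1}$ with odd exponents, and a family $(h_j)_{j\in J_k}$ which is admissible in $Q_{k-1}$. As $|J_k|\geq2$, the hyperbolic group $Q_{k-1}$ is not virtually cyclic. So it has infinitely many commensurability classes of elements of infinite order. By Lemma~\ref{lem:good}(c) we can extend our family to an admissible family $(h_j)_{j\in J_k\cup J_{k+1}}$. We do this so that $g_k$, if it has infinite order in $Q_{k-1}$, is commensurable with one of its members. Let $M_k$ be the number given by Lemma~\ref{lem:filling} for this family and $\delta=\delta_k$, and put $M_0:=0$.

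For $j\in J_k$, in increasing order, choose an odd number $N_j\geq\max\{M_{k-1},M_k\}$, and let $u_j$ be a shortest word congruent to $h_j^{N_j}$ modulo $R_{k-2}$. Its length $\ell_j$ tends to infinity with $N_j$. So we can meet the prescribed lower bound, and also ensure that $\ell_j>\ell_{j-1}$ and $\ell_j\geq2^{j+2}$. Let $R_k$ be the normal closure of $R_{k-1}$ and the words $h_j^{N_j}$, $j\in J_k$. By Lemma~\ref{lem:filling}(a) and~(c), we can go on to step $k+1$.

Let $R:=\bigcup_kR_k$. Each $g_k$ has finite order in $Q_{k+1}$, so $F/R$ is a torsion group. By Lemma~\ref{lem:good}(a), the $h_j^{N_j}$ form a basis of $R/[F,R]$. The $u_j$ arise from them by a unitriangular change, so they form a basis too. For $j\in J_k$, the coordinate $\nu_j$ vanishes on $R_{k-1}$.

Call a word a \emph{$j$-word over $R_l$} if it is congruent to $h_j^{\pm N_j}$ modulo $R_l$. Lemma~\ref{lem:filling}(b), as applied in steps $k$ and $k-1$, gives two ways of writing any $w\in R_k$ as a product of conjugates of words.
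\begin{enumerate}[(D1)]
\item The words have total length at most $(1+\delta_k)|w|$. Each lies in $R_{k-1}$ or is a $j$-word over $R_{k-1}$ with $j\in J_k$.
\item The words have total length at most $(1+\delta_{k-1})|w|$. Each lies in $R_{k-2}$ or is a $j$-word over $R_{k-2}$ with $j\in J_{k-1}\cup J_k$.
\end{enumerate}
For $k=1$, (D2) follows from (D1).

Let $j\in J_k$. By definition, every $j$-word over $R_{k-2}$ has length at least $\ell_j$. If $v$ is a $j$-word over $R_{k-1}$, then $\nu_j(v)=\pm1$, so the decomposition (D2) of $v$ contains a $j$-word over $R_{k-2}$. Hence
\begin{equation}\label{eq:jword}
\ell_j\leq(1+\delta_{k-1})|v|\qquad\text{for every $j$-word $v$ over $R_{k-1}$.}
\end{equation}

\emph{Proof of (a).} Let $w\in R_k$, and decompose it as in (D2). If a factor $v$ is an $i$-word over $R_{k-2}$, then $\ell_i\leq(1+\delta_{k-2})|v|$. This is clear for $i\in J_k$, and it follows from~\eqref{eq:jword} for $i\in J_{k-1}$. So the sum of the numbers $\ell_i$, taken over all such factors, is at most
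\[
(1+\delta_{k-2})(1+\delta_{k-1})|w|\leq(1+2^{-k})|w|.
\]
Write each such factor as $(vu_i^{\mp1})u_i^{\pm1}$ with $vu_i^{\mp1}\in R_{k-2}$. We see that
\begin{equation}\label{eq:new}
\sum_{i\in J_{k-1}\cup J_k}\ell_i|\nu_i(w)|\leq(1+2^{-k})|w|.
\end{equation}
We also see that the remaining coordinates of $w$ are those of a product of words in $R_{k-2}$ whose total length is at most $(1+\delta_{k-1})|w|+(1+2^{-k})|w|\leq3|w|$.

By induction on $k$, it follows that $\sum_i\ell_i|\nu_i(w)|\leq2^k|w|$ for all $w\in R_k$. Indeed, for $k\leq2$ this is a consequence of~\eqref{eq:new}, and for $k\geq3$ we have $2+3\cdot2^{k-2}\leq2^k$. In particular, both inequalities of~(a) hold for all $w\in R_k$.

Now let $j\in J_k$, $w\in R$ and $2|w|<\ell_{j+1}$. If $w\in R_l\setminus R_{l-1}$ for some $l>k$, then the decomposition (D2) of $w$ in $R_l$ contains an $i$-word over $R_{l-2}$ with $i\in J_l$. This gives $\ell_{j+1}\leq\ell_i\leq2|w|$, a contradiction. So $w\in R_k$, and~\eqref{eq:new} shows that $\nu_i(w)=0$ for all $i>j$.

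\emph{Proof of (b).} Put $\kappa_0:=0$ and $\kappa_k:=(1+\delta_k)(\kappa_{k-1}+2^{-k-1})$. As $\prod_k(1+\delta_k)\leq2$, all $\kappa_k$ are at most $1$. We define $\beta$ on $R_k$ by induction, in such a way that $|\beta(w)|\leq\kappa_k|w|$ for all $w\in R_k$.

Suppose that this has been done on $R_{k-1}$, and write $\kappa=\kappa_{k-1}$. Fix $j\in J_k$, and write $h=h_j$ and $N=N_j$. For $n\in\ZZ$ let
\[
\gamma_n:=\sup\{\beta(vh^{-n})-\kappa|v|: v\text{ is congruent to }h^n\text{ modulo }R_{k-1}\}.
\]
These numbers are finite, and $\gamma_0=0$. Invariance of $\beta$ gives $\gamma_{n+n'}\geq\gamma_n+\gamma_{n'}$. So for $n,n'>0$ we have $n'\gamma_n+n\gamma_{-n'}\leq\gamma_0=0$, that is, $\gamma_n/n\leq-\gamma_{-n'}/n'$. Hence there is a real number $\tau$ with $\gamma_n\leq n\tau$ for all $n\in\ZZ$.

Let $v$ be congruent to $h^N$ modulo $R_{k-1}$. Apply the last inequality to $v$ with $n=N$, and to $v^{-1}$ with $n=-N$. Since $\beta(v^{-1}h^N)=-\beta(vh^{-N})$, we obtain
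\begin{equation}\label{eq:tau}
|\beta(vh^{-N})-N\tau|\leq\kappa|v|.
\end{equation}

By Lemma~\ref{lem:good}(a), we may extend $\beta$ to $R_k$ with arbitrary values on the new relators. We set $\beta(h^N):=-N\tau+\sigma$, where $\sigma\in[0,1)$ is chosen so that $\beta(u_j)\in\sigma_j+\ZZ$. For $k=1$ we have $\tau=0$ and $u_j=h^N$, so that $\beta(u_1)=\sigma_1$.

By~\eqref{eq:jword}, every $j$-word $v$ over $R_{k-1}$ has length at least $\ell_j/2\geq2^{k+1}$. So~\eqref{eq:tau} gives
\[
|\beta(v)|\leq\kappa|v|+1\leq(\kappa+2^{-k-1})|v|.
\]
Together with (D1), this shows that $|\beta(w)|\leq\kappa_k|w|$ for all $w\in R_k$, which completes the induction.
\end{proof}

\end{document}
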